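\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbg}{\mathbb{G}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\kalg}{k^{\mathrm{alg}}}
\newcommand{\kur}{k_v^{\mathrm{ur}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Ranks and restricted ramification]
{The rank of elliptic curves over large extensions of function fields with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
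\subjclass[2020]{Primary 11G05; Secondary 11G10, 12E30}

\begin{document}

\begin{abstract}
Let $k$ be a global function field, $S$ a non-empty finite set of places of $k$, and $k_S$ the maximal separable extension of $k$ unramified outside $S$. We prove that every elliptic curve over $k$ has infinite rank over the subfield of $k_S$ fixed by any finitely many elements of $\Gal(k_S/k)$. There is no condition on the characteristic, the $j$-invariant or the reduction of the curve, and $S$ may consist of one place. For a single automorphism the same holds for every non-zero abelian variety. We also prove Larsen's conjecture for abelian threefolds in characteristic $2$. The points are obtained by specializing finite \'etale covers of affine space.
\end{abstract}

\maketitle

\section{Introduction}

For a field $k$ write $\overline{k}$ for a separable closure and $G_k=\Gal(\overline{k}/k)$. Subgroups of Galois groups are understood to be closed, and generation is meant topologically. Our starting point is a conjecture of Larsen \cite{La}.

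\medskip
\noindent{\bf Conjecture.} If $A$ is a non-zero abelian variety over an infinite finitely generated field $k$ and $G\subset G_k$ is finitely generated, then $A(\overline{k}^G)$ has infinite rank.
\medskip

Breuer and Im \cite{BI} proved this for $G=\langle\sigma\rangle$ when $k$ is a global function field of odd characteristic and $A$ is an elliptic curve with a place of split multiplicative reduction. They also treated modular elliptic curves over totally real fields. The later results closest to ours establish the conjecture
\begin{enumerate}
\item for $G=\langle\sigma\rangle$ and all $A$, in characteristic different from $2$ (Im and Larsen \cite{IL1});
\item for elliptic curves $y^2=f(x)$ with $f$ a split monic quartic, in characteristic different from $2$, and for all elliptic curves in characteristic $0$ (Im and Larsen \cite{IL2,IL3});
\item for non-isotrivial elliptic curves of analytic rank $1$ over global function fields of characteristic $p>3$, and under a further hypothesis for those of analytic rank $0$ (Choi, Im and Kim \cite{CIK}).
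\end{enumerate}
In (1) and (2) the ramification of the fields carrying the points is not controlled, and in \cite{BI} it depends on $\sigma$. In (3) the points lie in a ring class tower over an auxiliary extension of $k$, so only finitely many places ramify.

We show that over a global function field $k$ the ramification can be confined to one place, chosen in advance. Let $S$ be any non-empty finite set of places, $k_S\subset\overline{k}$ the maximal extension unramified outside $S$, and $G$ a subgroup of $\Gal(k_S/k)$. We prove that $A(k_S^G)$ has infinite rank in each of the following cases.
\begin{itemize}
\item[(A)] $A$ is any elliptic curve and $G$ is finitely generated (Theorem~\ref{main}).
\item[(B)] $A$ is any non-zero abelian variety and some finite group is not a quotient of any open subgroup of $G$. This includes $G=\langle\sigma\rangle$ and all prosolvable $G$ (Theorem~\ref{main2}).
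\item[(C)] $A$ is an abelian surface, or an abelian threefold in characteristic $2$, the group $G$ is finitely generated, and $S$ contains a finite set depending only on $A$ (Theorem~\ref{main3}).
\end{itemize}
Each of (A) and (B) contains the function field theorem of \cite{BI}, and their hypothesis on $S$ is optimal. Indeed, suppose we take $S=\emptyset$, or allow only tame ramification at $S$. Then the whole Galois group is finitely generated \cite[XIII, 2.12]{SGA}, and its fixed field is $k$, so (A) fails. For $k=\bbf_q(T)$ and $S=\emptyset$ the group is procyclic, so (B) fails as well.

Without the restriction on ramification, the proof of (C) works over all infinite finitely generated fields of positive characteristic. It gives Larsen's conjecture for threefolds in characteristic $2$ (Corollary~\ref{three}). The introduction of \cite{IL3} suggests that its method may reach surfaces, and explains that it cannot reach general threefolds because it needs hyperelliptic curves; we use non-abelian covers of the line in their place. We do not settle the conjecture for arbitrary $A$ and $G$, and we prove nothing about number fields.

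The plan of the proof is as follows. Let $\CO$ be the ring of $S$-integers, and let $\Omega$ be the function field of the universal \'etale cover of $\Spec\CO[t]$. By compactness and Hilbert irreducibility, it suffices to find a single non-constant point of $A$ over $\Omega^H$ for each finitely generated group $H$. We find it on a Galois cover of $\bbp^1$ that maps to $A$.
\begin{enumerate}
\item If the cover is abelian of degree prime to $p$, we use the Hales--Jewett colouring argument of \cite{IL2}. An additive polynomial allows us to make all the Kummer extensions involved unramified at once.
\item If its group is a $p$-group, then the splitting of a fibre is a polynomial condition over $\bbf_p$, and we satisfy it by a dimension count on a group of units.
\end{enumerate}
The cover must be defined, together with its automorphisms, over $k_S$. The usual double cover $E\to\bbp^1$ does not serve in odd characteristic, since its branch points may be ramified outside $S$. For $p\geq5$ we replace it by a cyclic cover of degree $12$, and for $p=3$ by a cubic cover of a conic.

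\section{Abelian varieties over extensions with restricted ramification}\label{sec:spec}

From now on $k$ is a global function field of characteristic $p$, and $S$, $k_S$ and $\CO$ are as above. Let $\kalg$ be an algebraic closure of $k$, and $\kur$ the maximal unramified extension of the completion $k_v$. Let $\Omega$ be the union of the finite extensions of $k(t)$ in $\overline{k(t)}$ in which the normalization of $\CO[t]$ is \'etale, and let $R$ be the integral closure of $\CO[t]$ in $\Omega$. To \emph{enlarge} $k$ means to replace it by a finite extension inside $k_S$, and $S$ by the places above it. This changes none of $k_S$, $\Omega$ and $R$. A point with values in $\Omega$ is \emph{non-constant} if it is not algebraic over $k$. Curves are regular and geometrically integral.

We use three standard facts.
\begin{itemize}
\item[(P)] By purity of the branch locus, a finite separable extension of $k(t)$ lies in $\Omega$ if it is unramified at every height one prime of $\CO[t]$. The height one primes lying above non-zero primes of $\CO$ give the Gauss valuations attached to the places $v\notin S$.
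\item[(K)] Suppose a finite \'etale cover of a smooth curve over $k_v$ has a totally split fibre above a rational point. By the inverse function theorem it splits analytically over a disc about that point. So the fibre above any point of this disc, with values in any complete extension of $k_v$, is totally split.
\item[(H)] If $k_1/k$ is finite separable, then finitely many irreducible separable polynomials in $k_1(t_1,\dots,t_n)[X]$ remain irreducible over $k_1$ at a Zariski dense set of points of $\CO^n$ \cite[Corollary~12.2.3 and Proposition~13.4.1]{FJ}.
\end{itemize}

The first lemma supplies base points. The existence of points over $k_S$ is due, in much greater generality, to Tamagawa \cite{Ta}. We include a short proof of the form we need, using the Picard group argument of Moret-Bailly \cite{MB}.

\begin{lem}\label{skolem}
Let $Y/k$ be a projective curve. Suppose that
\begin{itemize}
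\item[(a)] $Y(k_S)\neq\emptyset$, or
\item[(b)] $Y$ is a Galois cover of $\bbp^1$ and $Y(\kur)\neq\emptyset$ for all $v\notin S$.
\end{itemize}
Then $Y(\Omega)$ contains a non-constant point, and $Y(k_S)$ is infinite.
\end{lem}

\begin{proof}
We first find a curve $Y_1$ dominating $Y$ and a separable map $w:Y_1\to\bbp^1$ that has a totally split fibre over $\kur$ for every $v\notin S$. In case (b) take $Y_1=Y$. The set $Y(\kur)$ is infinite, so it contains a point where the cover is \'etale, and the fibre through that point splits. In case (a) choose a large $n$ prime to $p$, and enlarge $k$ so that it contains the $n$-th roots of unity and there is a point $P\in Y(k)$. By Riemann--Roch there is a function $g$ with zero divisor $nP$. After scaling, $g$ is an $n$-th power in the completed local ring at $P$. Let $Y_1$ be the curve with function field $k(Y)(w)$, where $w^n=g$. Its fibre above $w=0$ is totally split.

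Choose $b_0\in\CO[w]$ and a finite set $T$ of primes of $\CO$ such that $b_0$ is non-zero modulo every prime outside $T$ and, away from $T$, the cover extends to a finite \'etale cover of $\Spec\CO[w,1/b_0]$. After a constant field extension, (K) gives for each $v\in T$ a disc $D_v$, centred in $k_v$, over which the cover splits. By strong approximation there is $w_0\in k$ which is integral outside $S\cup T$ and lies in every $D_v$. Since the class group is finite, there is $c\in\CO$ whose prime divisors are exactly those in $T$, with $|c|_v$ less than the radius of $D_v$ for all $v\in T$. For the same reason, a constant multiple of some power of $b_0(w_0+cs)$ is a polynomial $b\in\CO[s]$ whose coefficients generate the unit ideal.

The union $D\subset\bbp^1_{\CO}$ of the zero scheme of $b$ and the section at infinity is finite over $\CO$, so its Picard group is torsion. Hence $\CO_{\bbp^1}(m)|_D$ is trivial for all sufficiently divisible $m$, and for large $m$ a trivializing section lifts to $\bbp^1_{\CO}$. This gives a monic $h\in\CO[s]$ with $\deg h>\deg b$ and $(h,b)=(1)$. Let $s$ be a root of
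\[
h(s)^p+(s-t)\,b(s)^p=0 .
\]
This equation is monic, it forces $b(s)$ to be a unit, and its derivative is $b(s)^p$. So $s\in R$ and $b(s)\in R^\times$, and $s$ is transcendental over $k$.

The fibre of $Y_1$ above $w_0+cs$ is unramified at the height one primes not above $T$, because $b(s)$ is a unit. At those above $T$ it splits, because $w_0+cs$ lies in $D_v$. By (P) it consists of $\Omega$-points. Thus a finite \'etale cover of $\bba^1_{\CO}$ maps non-constantly to $Y$ on its generic fibre. Specializing $t$ in $\CO$ gives infinitely many points of $Y(k_S)$.
\end{proof}

Next we give a criterion for infinite rank. Descent from a finite extension by traces is also used in \cite{IL3}, where it is combined with the Chebotarev density theorem.

\begin{lem}\label{criterion}
Let $A/k$ be an abelian variety, $K$ a field between $k$ and $k_S$, and $k'\subset k_S$ a finite Galois extension of $k$ with ring of $S$-integers $\CO'$. Let $X\to\bba^n_{k'}$ be finite \'etale, and let $f:X\to A_{k'}$ be non-constant on every component. If the fibre of $X$ above every point of $\CO'^{\,n}$ has a $k'K$-point, then $A(K)$ has infinite rank.
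\end{lem}

\begin{proof}
Replace $k$ by $k'\cap K$, so that $k'\otimes_kK=k'K$. Put $Z=\Res_{k'/k}X$ and $\nu=n[k':k]$. A basis of $k'/k$ inside $\CO'$ gives a finite \'etale map $\rho:Z\to\bba^\nu_k$, of degree $d$ say, and every point of $\CO^\nu$ lifts to $Z(K)$. Let $F:Z\to A$ be $\Res f$ followed by the trace. Over $\overline{k}$, the scheme $Z$ is the product of the conjugates of $X$, and $F$ is the sum of the conjugates of $f$, each on its own factor. So $F$ is non-constant on every geometric component.

Suppose that $A(K)$ has finite rank. Then $A(K)/A(k_1)$ is torsion for some finite extension $k_1\subset K$ of $k$. Only finitely many torsion points of $A$ have degree at most $d^2$ over $k$ \cite[Proposition~4.1]{IL1}; let $m\geq1$ annihilate them. If $Q\in A(K)$ has degree at most $d$ over $k$ and $\tau\in G_{k_1}$, then $\tau Q-Q$ is one of these points. Hence $mQ\in A(k_1)$.

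Let $Z_1,\dots,Z_l$ be the images of the components of $Z_{k_1}$ under $(\rho,mF)$. Each is finite and generically \'etale over $\bba^\nu_{k_1}$. Its degree exceeds $1$, because a rational map from affine space to an abelian variety is constant. By (H), some $a\in\CO^\nu$ lifts to no $Z_j(k_1)$. But $a=\rho(z)$ for some $z\in Z(K)$ of degree at most $d$, and then $(a,mF(z))$ is such a lift. This is a contradiction.
\end{proof}

\begin{defn}
A variety $V$ over $k_S$ is \emph{persistent} if it has a model over a finite extension $k'\subset k_S$ of $k$ such that $V(\Omega^H)$ contains a non-constant point for every finitely generated $H\subset\Gal(\Omega/k'(t))$.
\end{defn}

The field $k'$ may be enlarged, but it must not depend on $H$. A variety that receives a non-constant $k_S$-morphism from a persistent curve is persistent.

\begin{prop}\label{specialize}
Let $A/k$ be an abelian variety which is persistent over $k_S$. Then $A(k_S^G)$ has infinite rank for every finitely generated $G\subset\Gal(k_S/k)$.
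\end{prop}

\begin{proof}
Take $k'$ as in the definition, Galois over $k$ and so large that the model is $A_{k'}$. Put $\Pi=\Gal(\Omega/k'(t))=\pi_1(\bba^1_{\CO'})$. The open subgroup $G'=G\cap\Gal(k_S/k')$ of $G$ has a finite number $e$ of generators.

For each non-constant $P\in A(\Omega)$, the $e$-tuples in $\Pi^e$ fixing $P$ form an open set, and these sets cover $\Pi^e$. By compactness there is a finite $\Pi$-stable set of non-constant points in which every subgroup of $\Pi$ with $e$ generators has a fixed point. This $\Pi$-set defines a finite \'etale cover of $\bba^1_{\CO'}$. Its generic fibre $X$ has a morphism to $A_{k'}$ which is non-constant on every component.

For $a\in\CO'$, the Galois action on the fibre $X_a$ is given by the homomorphism $\Gal(k_S/k')\to\Pi$ attached to the section $t=a$. Hence $G'$ has a fixed point on $X_a$. Since $k_S^{G'}=k'k_S^G$, Lemma~\ref{criterion} applies.
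\end{proof}

\section{Abelian covers of degree prime to $p$}\label{sec:tame}

In this section and the next, $H\subset\Gal(\Omega/k(t))$ is a subgroup with $e$ generators, and $L=\Omega^H$.

We call a map $V\to V'$ of $\bbf_p$-vector spaces \emph{polynomial of degree at most $D$} if on each finite-dimensional subspace it is given by a polynomial of degree at most $D$ in the coordinates, with coefficients in $V'$. This property is preserved by composition with additive maps, and if $V'$ is a ring then degrees add under multiplication. If $V$ is infinite and $V'$ is finite, the Chevalley--Warning theorem shows that a polynomial map vanishing at $0$ has another zero.

The following lemma is what controls the ramification.

\begin{lem}\label{powers}
Let $N$ be prime to $p$ and let $W\subset\CO$ be a finite additive subgroup. There is a non-constant $x\in L$ such that $(x+w)/x\in\Omega^{\times N}$ for all $w\in W$.
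\end{lem}

\begin{proof}
Let $n=\#W$. The polynomial $\phi(X)=\prod_{w\in W}(X+w)$ is additive, and its derivative is the constant $c=\prod_{w\neq0}w$. The polynomial $s^n\phi(1/s)=\prod_w(1+ws)$ has an $N$-th root in $1+s\CO[[s]]$. Truncating it, we obtain $\beta,g\in\CO[s]$ with $\beta(0)=1$ and
\[
\beta(s)^N=s^n\phi(1/s)+s^{n+1}g(s).
\]

For $a\in c^3\CO[t]$ the roots of $\phi(\delta)=a$ lie in $R$. Indeed, the equation is \'etale at the height one primes not dividing $c$. At the others Hensel's lemma gives a root in the completion, and the remaining roots differ from it by elements of $W$. We therefore have an additive map
\[
\psi:c^3\CO[t]\longrightarrow\Hom(H,W),\qquad \psi(a)(h)=h\delta-\delta,
\]
whose target is finite. The map $s\mapsto\psi(sg(s))$ is polynomial on $c^3t\,\bbf_p[t]$ and vanishes at $0$, so it has a zero $s\neq0$. For this $s$ there is $\delta\in R\cap L$ with $\phi(\delta)=sg(s)$.

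Put $x=1/s+\delta$. It has a pole above $t=0$, so it is non-constant. The elements
\[
\ell_w=s(x+w)=1+s(\delta+w)\in R
\]
satisfy $\prod_w\ell_w=s^n\phi(x)=\beta(s)^N$. They are also pairwise coprime. For a prime containing $\ell_w$ and $\ell_{w'}$ contains $s(w-w')$, hence contains $s$, because $w-w'$ divides $c$ and $c$ divides $s$; but $\ell_w\equiv1\pmod s$. It follows that the valuation of $\ell_w$ at every height one prime is divisible by $N$. By (P), $\ell_w\in\Omega^{\times N}$. Finally $(x+w)/x=\ell_w/\ell_0$.
\end{proof}

We can now run the colouring argument of Im and Larsen \cite{IL2} inside $\Omega$.

\begin{prop}\label{tame}
Let $Y\to\bbp^1$ be a Galois cover of projective curves over $k_S$ whose group is abelian of order prime to $p$. If the branch points lie in $\bbp^1(k_S)$ and $Y(k_S)\neq\emptyset$, then $Y$ is persistent.
\end{prop}

\begin{proof}
Let $N$ be the degree. Using Lemma~\ref{skolem}, enlarge $k$ so that the cover, its automorphisms, its branch points, the $N$-th roots of unity and one unramified point of $Y$ are all defined over $k$. Choose the coordinate $u$ on $\bbp^1$ so that this point lies above $u=0$, and so that the finite branch points are $-1/a_1,\dots,-1/a_m$ with $a_i\in\CO$.

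By Kummer theory, $k(Y)$ is generated over $k(u)$ by $N$-th roots of functions $c\prod_i(1+a_iu)^{n_i}$ with $c\in k^\times$. Since $k(Y)$ embeds in $k((u))$, each such $c$ is an $N$-th power. It therefore suffices to find, for each $H$, a non-constant $u\in L$ with $1+a_iu\in L^{\times N}$ for all $i$.

The group $C=(L^\times\cap\Omega^{\times N})/L^{\times N}\cong\Hom(H,\mu_N)$ is finite. By the Hales--Jewett theorem \cite{HJ} there is $M$ such that every colouring of $\{0,\dots,m\}^M$ by $C$ has a monochromatic combinatorial line. Such a line consists of $m+1$ words which agree outside a non-empty set $J$ of positions, the $i$-th word being equal to $i$ on $J$.

Put $a_0=0$. Choose $d_1,\dots,d_M\in\CO$ linearly independent over $\bbf_p$, let $W$ be the group generated by the $a_id_j$, and take $x$ from Lemma~\ref{powers}. Colour the word $(i_1,\dots,i_M)$ by the class of $(x+\sum_ja_{i_j}d_j)/x$. A monochromatic line gives $w\in W$ and $d=\sum_{j\in J}d_j\neq0$ such that the elements $x+w+a_id$, for $0\le i\le m$, agree modulo $L^{\times N}$. Then $u=d/(x+w)$ is as required.
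\end{proof}

\section{Covers of $p$-power degree}\label{sec:wild}

We keep $H$ and $L$, and assume that $\bbf_{p^2}\subset k$. Let $\bbt\subset\bba^2_{\CO}$ be one of the group schemes
\[
XY=1,\qquad\text{or}\qquad X^2-aY^2=1\quad(p\text{ odd},\ 0\neq a\in\CO).
\]
In both cases translations are induced by linear maps of $\bba^2$. The second case is needed only for elliptic curves in characteristic $3$. We first construct many integral points of $\bbt$, using a trinomial that goes back to Abhyankar \cite{Ab}.

\begin{lem}\label{units}
Let $0\neq c\in\CO$ and $r\geq1$. Then $\bbt(R\cap L)$ contains a subgroup $\Lambda\cong\bbz^r$ whose elements are congruent to $1$ modulo $c$ and, apart from $1$, are non-constant.
\end{lem}

\begin{proof}
Put $q=p^2$ and $\mu=ac^2t^2$, with $a=1$ in the case $XY=1$. For non-zero $g_1,\dots,g_M\in\bbf_q[\mu]$ consider
\[
f_j(X)=X^{q+1}-\mu g_j^2X+1 .
\]
Let $\Xi_j$ be the set of roots of $f_j$, let $F_j=\bbf_q(\mu,\Xi_j)$, and let $F=F_1\cdots F_M$. Each root $X$ is a unit and $f_j'(X)=-1/X$. So $F/\bbf_q(\mu)$ is unramified outside $\mu=\infty$, and $F\subset\Omega$. The polynomial $X^{q+1}-\mu g^2X+1$ is absolutely irreducible in the variables $X$ and $g$. By (H) for $\bbf_q[\mu]$, we can choose the $g_j$ so that each $f_j$ is irreducible over $F_1\cdots F_{j-1}$. Then $\Gal(F/\bbf_q(\mu))$ is transitive on $\Xi=\prod_j\Xi_j$.

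Let $w$ be a place of $F$ above $\infty$. The Newton polygon shows that exactly one root of $f_j$ vanishes at $w$, while the other $q$ have poles. The vanishing roots form a point $\xi(w)\in\Xi$. The map $\xi$ is equivariant, hence surjective.

If $p$ is odd, then $\mu$ is a square in the completion of each $F_j$ at $w$. To see this, take distinct roots $X_1,X_2$ with poles. From $X_i^q+X_i^{-1}=\mu g_j^2$ we find that $X_2/X_1$ and $\mu g_j^2/X_1^q$ are $1$-units and that $X_1X_2=(X_1-X_2)^{1-q}$. So $X_1$ is a $1$-unit times $\pm(X_1-X_2)^{(1-q)/2}$. As $q\equiv1\pmod 4$, it follows that $X_1$ is a square, and so is $\mu$.

The image $\overline H$ of $H$ in $\Gal(F/\bbf_q(\mu))$ has order at most a constant $n_0$ independent of $M$, since $H$ has only finitely many homomorphisms to the symmetric group on $q+1$ letters. An element acting non-trivially on every $\Xi_j$ fixes at most $(q-1)^M$ points of $\Xi$. Call a point of $\Xi$ good if no such element of $\overline H$ fixes it. The good points form at least
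\[
\frac{(q+1)^M-n_0(q-1)^M}{n_0}
\]
orbits under $\overline H$, and we take $M$ so that this number exceeds $r$. If $\xi(w)$ is good, each element of the decomposition group of $w$ in $\overline H$ is trivial on some $F_j$. For odd $p$ it therefore fixes $\sqrt\mu\in F_w$. Thus $F_0=F^{\overline H}\subset L$ has more than $r$ places above $\infty$, and for odd $p$ more than $r$ of them split in $F_0(\sqrt\mu)$. The latter extension is quadratic, as it ramifies above $\mu=0$.

Let $B\subset R\cap L$ be the integral closure of $\bbf_q[\mu]$ in $F_0$. By Dirichlet's unit theorem $B^\times$ has rank at least $r$, and for odd $p$ so does the group of units of norm $1$ in $B[\sqrt\mu]$. These groups embed in the respective groups $\bbt(R\cap L)$ by
\[
z\mapsto(z,z^{-1}),\qquad X+Y\sqrt\mu\mapsto(X,ctY).
\]
The units congruent to $1$ modulo $\mu$ have finite index, and we take for $\Lambda$ a free subgroup of rank $r$ among them. Since $\mu$ is transcendental over $k$, a unit giving a constant point is algebraic over $\bbf_q$, hence torsion.
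\end{proof}

\begin{prop}\label{torus}
Let $Y$ be a curve and $Y\to\bbt_k$ a finite \'etale Galois cover whose group $\Gamma$ is a $p$-group. If $Y$ has a $k$-point above $1$, then $Y$ is persistent.
\end{prop}

\begin{proof}
The cover extends to a finite \'etale cover of $\bbt$ away from finitely many primes of $\CO$, and its fibre above $1$ is totally split. By (K) and (P) there is $0\neq c\in\CO$ such that the fibre $Y_z$ splits over $\Omega$ whenever $z\in\bbt(R)$ and $z\equiv1\pmod c$. Lift generators of $H$ to $\sigma_1,\dots,\sigma_e\in G_{k(t)}$. We look for a non-constant $z\in\bbt(R\cap L)$ with $z\equiv1\pmod c$ such that all $\sigma_l$ act trivially on $Y_z$.

We first show that this last condition is polynomial in $z$. Embed $\Gamma$ in $U(\bbf_p)$, where $U$ is a group of upper triangular unipotent matrices. Every $U$-torsor over an affine scheme is trivial. So the $U(\bbf_p)$-torsor induced by $Y$ is a pull-back of the Lang map. That is, it is given by
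\[
g^{(p)}=b\,g,\qquad g\in U,
\]
where $g^{(p)}=(g_{ij}^p)$ and $b\in U(k[X,Y])$. Choose an $\bbf_p$-linear right inverse $\iota$ of the surjection $x\mapsto x^p-x$ of $\overline{k(t)}$. For any $z\in L^2$ define a solution $g(z)$ of $g^{(p)}=b(z)g$, by induction on $j-i$, through
\[
g_{ij}(z)=\iota\Big(\sum_{i<m\le j}b_{im}(z)\,g_{mj}(z)\Big)\qquad(i<j).
\]
The entries of $g(z)$ are polynomial maps on the $\bbf_p$-vector space $L^2$. So are the entries of $\gamma_l(z)=g(z)^{-1}\sigma_l(g(z))$, and $\gamma_l(z)\in U(\bbf_p)$ because $\sigma_l$ fixes $b(z)$. Hence
\[
\Phi(z)=\prod_{l=1}^e\prod_{i<j}\big(1-\gamma_l(z)_{ij}^{\,p-1}\big)
\]
is a polynomial map $L^2\to\bbf_p$, of degree at most $D$ say. For $z\in\bbt(L)$ it equals $1$ if all $\sigma_l$ act trivially on $Y_z$, and $0$ otherwise. In particular $\Phi(1)=1$.

Take $\Lambda$ from Lemma~\ref{units} with $r>2D$, and suppose that $\Phi$ vanishes on $\Lambda\setminus\{1\}$. Let $z_1,\dots,z_r$ be a basis of $\Lambda$. Let $\Lambda_n$ be the set of products $\prod z_j^{n_j}$ with $0\le n_j<n$, and let $V_n$ be the $\bbf_p$-span of $\Lambda_n$ in $L^2$. The coordinates of the points of $\Lambda_n$ are polynomials over $\bbf_p$, of degree $O(n)$, in finitely many fixed elements of $L$. Since $L$ has transcendence degree $2$, we have
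\begin{equation}\label{growth}
\dim_{\bbf_p}V_n=O(n^2).
\end{equation}
So the polynomial maps $V_n\to\bbf_p$ of degree at most $D$ form a space of dimension $O(n^{2D})$. Translations are linear, so this space contains $z\mapsto\Phi(u^{-1}z)$ for each $u\in\Lambda_n$. On $\Lambda_n$ that map is the characteristic function of $u$. These $n^r$ maps are therefore linearly independent, which is impossible for large $n$.

Thus $\Phi(z)=1$ for some $z\in\Lambda\setminus\{1\}$, and the points of $Y_z$ are non-constant points of $Y(L)$.
\end{proof}

\begin{prop}\label{wild}
Let $Y\to\bbp^1$ be a Galois cover of projective curves over $k_S$ whose group is a $p$-group. If the branch points lie in $\bbp^1(k_S)$ and $Y(k_S)\neq\emptyset$, then $Y$ is persistent.
\end{prop}

\begin{proof}
Using Lemma~\ref{skolem}, enlarge $k$ so that the cover, its automorphisms, its branch points and one unramified point are defined over $k$. Choose the coordinate $x$ so that this point lies above $\infty$. Then $k(Y)\subset k((1/x))$.

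Let $W\subset k$ be the finite additive group generated by the branch points. It acts on $k((1/x))$ by $x\mapsto x+w$. The compositum of the translates of $k(Y)$ is the function field of a curve $Y_1$ which dominates $Y$ and has a rational point. This compositum is stable under $W$ and Galois of $p$-power degree over $k(x)$. So it is Galois of $p$-power degree over $k(z)$, where $z=\prod_{w\in W}(x+w)$. It is \'etale outside $z=0,\infty$.

By Lemma~\ref{skolem}, $Y_1$ has a $k_S$-point with $z\neq0,\infty$. Enlarge $k$ and rescale $z$ so that this is a $k$-point above $z=1$. Then Proposition~\ref{torus} applies with $\bbt=\bbg_m$.
\end{proof}

\section{Infinite rank of elliptic curves in characteristic $p$}

We come to our first main result.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over a global function field $k$, and let $S$ be a non-empty finite set of places of $k$. Then $E(k_S^G)$ has infinite rank for every finitely generated subgroup $G\subset\Gal(k_S/k)$.
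\end{thm}

\begin{proof}
By Proposition~\ref{specialize}, it suffices to find a persistent curve with a non-constant $k_S$-morphism to $E$, or to a curve isogenous to $E$ over $k$.

\medskip
\emph{Case $p\geq5$.} Write $E$ as $y^2=x^3-3bx+2a$, where $a^2\neq b^3$. Let $Y$ be the projective curve given by
\[
\theta^{12}=\frac{u^5(b^3u-a^2)}{u-1}.
\]
(This is the hypergeometric curve of the triangle group $(2,3,\infty)$; compare \cite{BM}.) Over $k_S$ it is a cyclic cover of the $u$-line whose branch points lie in $\bbp^1(k)$. It is totally ramified above $u=1$, so it is geometrically integral and has a $k$-point. By Proposition~\ref{tame} it is persistent.

Put $\xi=\theta^2/u$ and $\eta=\theta^3/u$. Then $\eta^2=u\xi^3$ and $(u-1)\xi^6=b^3-a^2/u$, whence
\[
\eta^2+\frac{a^2}{\eta^2}=\xi^3+\frac{b^3}{\xi^3}.
\]
For $x=\xi+b/\xi$ and $y=\eta+a/\eta$ this reads $y^2-2a=x^3-3bx$. We obtain a morphism $Y\to E$, which is non-constant because $x$ has a pole above $u=1$.

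\medskip
\emph{Case $p=2$.} For a Weierstrass equation $y^2+a_1xy+a_3y=f(x)$, the map $x:E\to\bbp^1$ is Galois of degree $2$. It is branched only at $\infty$ and at the zero of $a_1x+a_3$, if there is one. So $E$ itself is persistent by Proposition~\ref{wild}.

\medskip
In the two remaining cases $p=3$, and we use the following observation. An affine conic $\alpha X^2+\beta Y^2=\gamma$ with $\alpha\beta\gamma\neq0$ is a torsor under one of the tori $\bbt_k$. So, by Proposition~\ref{torus} and after enlarging $k$, a curve which is an \'etale $\bbz/3\bbz$-cover of such a conic is persistent as soon as it has a $k_S$-point.

\medskip
\emph{Case $p=3$, $j(E)=0$.} Write $E$ as $y^2=x^3-dx+a_6$ with $d\neq0$. By Lemma~\ref{skolem} there is $(x_0,y_0)\in E(k_S)$ with $y_0\neq0$. Let $Y$ be given by
\[
y_1^2+dy_2^2=y_0^2,\qquad d(w^3-w)=2y_1y_2 .
\]
The function $y_1y_2$ has double poles at the points at infinity of the conic, so $Y$ is geometrically integral. It contains the point $(y_1,y_2,w)=(y_0,0,0)$, so it is persistent. The two points
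\[
P_\pm=\big(x_0\pm w\sqrt d,\ y_1\pm y_2\sqrt d\,\big)
\]
lie on $E$, and $P_++P_-$ is a $k_S$-morphism $Y\to E$. At a pole of $w$ both points become the origin. If the sum were constant, we would therefore have $P_-=-P_+$, and $w$ would vanish identically. So the morphism is non-constant.

\medskip
\emph{Case $p=3$, $j(E)\neq0$.} Write $E$ as $y^2=x^3+a_2x^2+a_6$ with $a_2a_6\neq0$. Replacing $E$ by its image under the Frobenius isogeny of degree $9$, we may assume that $a_2$ and $a_6$ are ninth powers in $k$. The curve
\[
Y:\quad y^2=a_2^3\delta^2+a_6,\qquad \delta=w^3-w,
\]
is an \'etale $\bbz/3\bbz$-cover of a conic, and $x=a_2(w^2-1)$ defines a non-constant morphism $Y\to E$. Also $Y$ is a double cover of the $w$-line, given by a separable sextic. By Lemma~\ref{skolem}(b), it remains to find a point of $Y$ over $\kur$ for each $v\notin S$.

A non-zero element of $\kur$ is a square exactly when its valuation is even. If $v(a_2)$ is even, take $w$ of very negative valuation. If $v(a_6)$ is even, take $w=0$. If both are odd, then $-a_6/a_2^3=M^{18}$ for some $M\in\kur$, and the equation becomes
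\[
y^2=a_2^3(\delta-M^9)(\delta+M^9).
\]
If $v(M)\geq0$, we can solve $w^3-w=M^9$ in $\kur$ and take $y=0$. If $v(M)=-m<0$, take $w=M^3+w_1$ with $v(w_1)=-m-1$. Then $\delta-M^9=w_1^3-w_1-M^3$ has valuation $-3m-3$, and $\delta+M^9$ has valuation $-9m$. The right-hand side has valuation $3v(a_2)-12m-3$, which is even. This finishes the proof.
\end{proof}

\section{Abelian varieties of higher dimension and infinite rank}

Our second main result places no restriction on $A$ or on $S$.

\begin{thm}\label{main2}
Let $A$ be a non-zero abelian variety over a global function field $k$, and let $S$ be a non-empty finite set of places. Let $G\subset\Gal(k_S/k)$, and suppose that some finite group $\Gamma$ is not a quotient of any open subgroup of $G$. Then $A(k_S^G)$ has infinite rank. In particular, $A(k_S^\sigma)$ has infinite rank for every $\sigma\in G_k$.
\end{thm}

As in \cite{IL1} (see also \cite{Jo}), the points will be sums over Galois-stable parts of the fibres of a finite map. Here we have to make that map \'etale over $\CO$.

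\begin{proof}
The hypothesis passes from $\Gamma$ to any finite group containing it, so we may take $\Gamma$ to be a simple alternating group of order divisible by $p$. A finite group generated by its Sylow $p$-subgroups is the group of a connected \'etale Galois cover of $\bba^1$ over $\overline{\bbf}_p$ \cite{Ra}. Let $W\to\bba^1$ be such a cover with group $\Gamma$.

Apply Lemma~\ref{skolem}(a) to a smooth curve in $A$ through the origin. We obtain a finite Galois extension $k'\subset k_S$ of $k$ and a finite \'etale cover $C\to\bba^1_{\CO'}$ whose generic fibre is geometrically irreducible and maps non-constantly to $A$. We may assume that $W$ and its automorphisms are defined over the constant field of $k'$.

The group $\Gamma$ acts freely on the $\CO'$-scheme $Z=C^\Gamma\times W$, permuting the copies of $C$ by translation. The quotient $V=Z/\Gamma$ is finite \'etale over $(\bba^\Gamma\times W)/\Gamma$. The latter comes from a vector bundle on the affine line over a finite field, so it is an affine space. Thus there is a finite \'etale map $(g_1,\dots,g_d):V\to\bba^d_{\CO'}$. Let $h_0=1,h_1,\dots,h_m$ generate the coordinate ring of $V$ over $\CO'$. Put $n=d(m+1)$ and, for a large integer $M$, define $I\subset V\times\bba^n$ by
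\begin{equation}\label{family}
g_i+\Big(g_i^M+\sum_{j=0}^mt_{ij}h_j\Big)^p=0\qquad(1\le i\le d).
\end{equation}

The projection $I\to\bba^n_{\CO'}$ is \'etale, since the relative differentials of these equations are the $dg_i$. It is affine, so to see that it is finite we check the valuative criterion. Consider a point of $I$ over a valued field, with $\CO'$ and the $t_{ij}$ integral, and put $\rho=\max(1,|g_1|,\dots,|g_d|)$. The $h_j$ are integral over $\CO'[g_1,\dots,g_d]$, so $|h_j|\le\rho^{M-1}$ once $M$ is large. If $\rho=|g_i|>1$, the $i$-th equation cannot hold. So $\rho=1$ and the point is integral.

Put $J=I\times_VZ$. Let $J_2\subset J\times_{\bba^n}J$ consist of the pairs with distinct images in $V$. The equations \eqref{family} are affine linear in the $t_{ij}^p$, and the vectors $(h_j^p)_j$ at two distinct points of $V$ are linearly independent. So over $\kalg$, up to the homeomorphism $t_{ij}\mapsto t_{ij}^p$, the schemes $J$ and $J_2$ are affine space bundles over $Z$ and over an open subset of $Z\times Z$ respectively. In particular both are geometrically irreducible. Let $F$ be a separable closure of $\kalg(t_{ij})$, and let $\Xi\subset Z(F)$ be the generic fibre of $J$. Then each point of $\Xi$ is a generic point of $Z$ over $\kalg$, and $\Gal(F/\kalg(t_{ij}))$ is transitive on the pairs $(z,z')\in\Xi^2$ with $\Gamma z\neq\Gamma z'$.

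For $\gamma\in\Gamma$ let $f_\gamma:Z_{k'}\to A$ be the map through the $\gamma$-th copy of $C$, and put $f=\#\Gamma\cdot f_1-\sum_\gamma f_\gamma$. The $f_\gamma$ are linearly independent modulo constants. For $z\in\Xi$, let $[z]$ be the class of $f(z)$ in $(A(F)/A(\kalg))\otimes\bbq$. Then the sum of the $[z]$ over a $\Gamma$-orbit is zero, while the sum over a non-empty proper subset of an orbit is not.

Choose a Galois-invariant inner product on the span of the $[z]$. By transitivity, $\langle[z],[z']\rangle$ takes a single value on the pairs with $\Gamma z\neq\Gamma z'$. Summing over the orbit of $z'$ shows that this value is $0$. So distinct orbits span orthogonal subspaces, and
\[
\sum_{z\in\Sigma}[z]\neq0\quad\text{for every subset $\Sigma\subset\Xi$ that is not $\Gamma$-stable.}
\]
Let $X\to\bba^n_{k'}$ be the finite \'etale cover parametrizing the subsets of the fibres of $J$ that are not $\Gamma$-stable. We have shown that $\Sigma\mapsto\sum_{z\in\Sigma}f(z)$ is non-constant on every component of $X$.

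Finally let $a\in\CO'^{\,n}$, and take any point $z$ of the fibre $J_a$. It is defined over $k_S$, because $J$ is finite \'etale over $\bba^n_{\CO'}$. Put $G'=G\cap\Gal(k_S/k')$. If the orbit $G'z$ were $\Gamma$-stable, the stabilizer in $G'$ of the image of $z$ in $V$ would map onto $\Gamma$, contrary to the hypothesis. So $G'z$ is a point of $X_a$ over $k'k_S^G$, and Lemma~\ref{criterion} applies.
\end{proof}

For arbitrary finitely generated $G$ we have the following.

\begin{thm}\label{main3}
Let $A$ be an abelian variety over a global function field $k$ of characteristic $p$. Suppose that over $\kalg$ it receives a non-constant morphism from a Galois cover of $\bbp^1$ whose group is either a $p$-group or abelian of order prime to $p$. Then there is a finite set $S_A$ of places such that $A(k_S^G)$ has infinite rank for every finite $S\supset S_A$ and every finitely generated $G\subset\Gal(k_S/k)$. The hypothesis holds if $\dim A=2$, and also if $\dim A=3$ and $p=2$.
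\end{thm}

The last assertion rests on a geometric lemma.

\begin{lem}\label{twogroup}
Let $A$ be an abelian variety of dimension $2$ or $3$ over an algebraically closed field $\kappa$ of characteristic $p$. Then $A$ receives a non-constant morphism from a Galois cover of $\bbp^1$ whose group is a $2$-group. If $\dim A=2$, the group may be taken of order $2$.
\end{lem}

\begin{proof}
The assertion is insensitive to isogenies and to extensions of algebraically closed fields, so we may assume that $A$ is principally polarized. A principally polarized surface is a product of elliptic curves or the Jacobian of a curve of genus $2$, and all these curves are separable double covers of $\bbp^1$.

Now let $\dim A=3$. Over $\bbc$, the Prym map from double covers of curves of genus $1$ with six branch points to abelian threefolds with a polarization of type $(1,1,2)$ is injective \cite{Ik}. Both moduli spaces have dimension $6$, so it is dominant. The Galois closure of a tower of two double covers of $\bbp^1$ has a $2$-group as its group. Hence the assertion holds for the geometric generic principally polarized threefold in characteristic $0$.

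The moduli stack of principally polarized threefolds is smooth over $\bbz$. So, after extending $\kappa$, there is an abelian scheme $\mathcal A$ over a complete discrete valuation ring with residue field $\kappa$, whose special fibre is $A$ and whose generic fibre is generic of characteristic $0$. After a finite extension of the ring, the generic fibre receives a non-constant morphism from a curve $Y$ of genus at least $2$ carrying an action of a $2$-group $\Gamma$, with $Y/\Gamma\cong\bbp^1$.

The action extends to the minimal regular model $\mathcal Y$. The morphism extends to $\mathcal Y\to\mathcal A$, as does every rational map from a regular scheme to an abelian scheme \cite[8.4, Corollary~6]{BLR}. The pull-back of an ample line bundle has positive degree on the special fibre, so the morphism is non-constant on some component $Y_0$ of that fibre. The image $Y_0'$ of $Y_0$ in $\mathcal Y/\Gamma$ is a component of a model of $\bbp^1$, hence rational. The extension $\kappa(Y_0)/\kappa(Y_0')$ is normal, and its automorphism group $\Gamma_0$ is a quotient of the stabilizer of $Y_0$ in $\Gamma$. The field $\kappa(Y_0)^{\Gamma_0}$ is purely inseparable over $\kappa(Y_0')$, so it is rational too. The normalization of $Y_0$ is the required cover.
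\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The cover, its automorphisms, its branch points, one of its points and the morphism to $A$ are defined over a finite extension of $k$. Twist all of them by a sufficiently high power of Frobenius. They become defined over a finite separable extension $k'$, and $A$ is replaced by a $k$-isogenous variety. Let $S_A$ be a non-empty finite set containing the places ramified in $k'$. For $S\supset S_A$ we have $k'\subset k_S$, so the cover is persistent by Proposition~\ref{tame} or Proposition~\ref{wild}. Proposition~\ref{specialize} now gives infinite rank. The last assertion follows from Lemma~\ref{twogroup}.
\end{proof}

\begin{cor}\label{three}
Over any infinite finitely generated field $k$ of characteristic $p$, Larsen's conjecture holds for the abelian varieties satisfying the hypothesis on covers in Theorem~\ref{main3}. In particular, it holds for all abelian threefolds in characteristic $2$.
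\end{cor}

\begin{proof}
Read Sections \ref{sec:spec}--\ref{sec:wild} and the last proof with $\CO=k$ and $k_S=\overline{k}$, so that all conditions at places of $k$ are empty. Lemma~\ref{skolem} enters only through the infinitude of $Y(\overline{k})$, which is clear. Fact (H) and \cite[Proposition~4.1]{IL1} hold for such $k$. In \eqref{growth} the exponent $2$ becomes the transcendence degree $d$ of $k(t)$ over $\bbf_p$, and we take $r>dD$. The rest of the argument is unchanged.
\end{proof}

\end{document}
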